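\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[headings]{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mfH}{\mathfrak{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\HS}{\mathrm{HS}}

\title[Hilbert--Schmidt bound for fermionic reduced density matrices]{A short proof of the Hilbert--Schmidt bound for fermionic reduced density matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Visconti's theorem that the $k$-particle reduced density matrix of $N$ fermions has Hilbert--Schmidt norm at most $C_kN^{k/2}$. Two copies of the state are given opposite values of an auxiliary spin, and the spin is rotated. The overlap of the states before and after the rotation is a combination of the squared norms with nonnegative weights, so the theorem follows from one application of the Cauchy--Schwarz inequality. The proof gives $C_k=(e/k)^{k/2}$, as well as the entropy bound conjectured by Carlen--Lieb--Reuvers up to an additive error $1+\frac12\log k$.
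\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\mfH$ be a separable Hilbert space, and let $\mfH^{\wedge N}$ be the antisymmetric subspace of $\mfH^{\otimes N}$. To a normalised state $\Psi\in\mfH^{\wedge N}$ and an integer $0\leq k\leq N$ we associate the $k$-particle reduced density matrices
\begin{equation}
\label{eq:rdm}
\gamma^{(k)}\coloneqq\Tr_{k+1\rightarrow N}|\Psi\rangle\langle\Psi|
\qquad\text{and}\qquad
\Gamma^{(k)}\coloneqq\binom{N}{k}\gamma^{(k)},
\end{equation}
whose traces are $1$ and $\binom Nk$. For $k=0$, both are the number $1$.

Antisymmetry forces $\Gamma^{(k)}$ to be much smaller than its trace suggests. In operator norm it is at most of order $N^{\lfloor k/2\rfloor}$, by the work of Yang \cite{Yang62,Yang63} and Bell \cite{Bell}. In Hilbert--Schmidt norm, Carlen--Lieb--Reuvers \cite[Conjecture 2.5]{CLR} ($k=2$) and Reuvers \cite[Conjecture 5.10]{Reuvers} (general $k$) conjectured that
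\begin{equation}
\label{eq:conjecture}
\Vert\Gamma^{(k)}\Vert_\HS^2\leq\binom Nk.
\end{equation}
Equality holds for a Slater determinant, where $\Gamma^{(k)}$ is a projection. Christiansen \cite{Christiansen} reached the conjectured order in $N$ for $k=2$, showing that $\Vert\Gamma^{(2)}\Vert_\HS\leq\sqrt5N/2$ by means of an anticommutator estimate. Visconti \cite[Theorem 1]{Visconti} then proved $\Vert\Gamma^{(k)}\Vert_\HS\leq C_kN^{k/2}$ for every $k$. That proof expands $\Psi$ into Slater determinants and controls the resulting signed sums by induction, with separate estimates at odd and even orders.

We give here a direct proof of Visconti's theorem, with explicit constants.

\begin{theorem}
\label{th:main}
Let $1\leq k\leq N$. For every normalised $\Psi\in\mfH^{\wedge N}$, the operator $\Gamma^{(k)}$ in \eqref{eq:rdm} satisfies
\begin{equation}
\label{eq:main}
\Vert\Gamma^{(k)}\Vert_\HS\leq\left(\frac ek\right)^{k/2}N^{k/2}.
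\end{equation}
Moreover,
\begin{equation}
\label{eq:main_binomial}
\Vert\Gamma^{(k)}\Vert_\HS^2\leq e\sqrt k\,\binom Nk.
\end{equation}
\end{theorem}

The estimate \eqref{eq:main} is the theorem of \cite{Visconti}, with $C_k=(e/k)^{k/2}$. The estimate \eqref{eq:main_binomial} is within a factor $e\sqrt k$ of \eqref{eq:conjecture}, even when $k$ grows with $N$. We do not prove \eqref{eq:conjecture} itself, and for $k=2$ Christiansen's constant $\sqrt5/2$ is better than our $e/2$.

The proof treats all values of $k$ at once. We show that
\begin{equation}
\label{eq:generating}
\sum_{k=0}^Nz^k\Vert\Gamma^{(k)}\Vert_\HS^2\leq(1+z)^N\qquad\text{for all }z\geq0,
\end{equation}
by writing the ratio of the two sides as the inner product of two unit vectors. Theorem~\ref{th:main} follows by keeping a single term of the sum.

The closest earlier argument that we know of is due to Leone--Bittel \cite[Eqs.~(S53)--(S55)]{LeoneBittel}. For a state of $d$ fermionic modes, let $A_{2k}$ be the sum of the squared moduli of the expectations of the Majorana monomials of degree $2k$. They prove $\sum_kz^kA_{2k}\leq(1+z)^d$ by bounding an operator on two copies of the state, and this gives $A_{2k}\leq(ed/k)^k$; see \cite[Section 2.6]{Joint} for a formulation in terms of a unitary operator. Our proof follows the same pattern. The difference is that \eqref{eq:generating} concerns reduced density matrices and has the number of particles in place of the number of modes, as is needed for a bound independent of $\dim\mfH$.

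The tools are also known. The rotation of two copies into each other is the fermionic beam splitter, used for instance by Lyu--Bu \cite{LyuBu}. Braccia et al.\ \cite{Braccia} study the algebra of operators that mix copies, and note that each $\Vert\Gamma^{(k)}\Vert_\HS^2$ is the two-copy expectation of one of its elements. Our grouping of the terms of the antisymmetriser goes back to Sasaki \cite{Sasaki}. We prove everything we need below.

As in \cite{CLR,Christiansen,Visconti}, a Hilbert--Schmidt estimate leads to lower bounds on the von Neumann and $2$-R\'enyi entropies
\begin{equation*}
S(\gamma)\coloneqq-\Tr(\gamma\log\gamma)
\qquad\text{and}\qquad
S_2(\gamma)\coloneqq-\log\Tr(\gamma^2).
\end{equation*}
For $\gamma=\gamma^{(k)}$, the bound conjectured in \cite{CLR,Reuvers} is $\log\binom Nk$.

\begin{corollary}
\label{cor:entropy}
Under the assumptions of Theorem~\ref{th:main},
\begin{equation*}
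S(\gamma^{(k)})\geq S_2(\gamma^{(k)})\geq\log\binom Nk-\frac12\log k-1.
\end{equation*}
\end{corollary}

\begin{proof}
The nonzero eigenvalues $\lambda_i$ of $\gamma^{(k)}$ sum to $1$, so concavity of the logarithm gives $\sum_i\lambda_i\log\lambda_i\leq\log\sum_i\lambda_i^2$. This is the first inequality. For the second, divide \eqref{eq:main_binomial} by $\binom Nk^2$ and take logarithms.
\end{proof}

\section{Notation and preliminaries}

The symmetric group $\cS_{2N}$ is represented on the $2N$-th tensor power of any Hilbert space by the unitary operators
\begin{equation*}
U_\sigma(u_1\otimes\dots\otimes u_{2N})\coloneqq u_{\sigma^{-1}(1)}\otimes\dots\otimes u_{\sigma^{-1}(2N)}.
\end{equation*}
The orthogonal projection onto the antisymmetric subspace is
\begin{equation}
\label{eq:antisymmetriser}
P\coloneqq\frac1{(2N)!}\sum_{\sigma\in\cS_{2N}}\sgn(\sigma)U_\sigma.
\end{equation}

For $0\leq k\leq N$, let $\tau_k\in\cS_{2N}$ exchange $j$ and $N+j$ for $j=1,\dots,k$ and fix the other indices. Then $\sgn(\tau_k)=(-1)^k$, and we have the standard swap identity
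\begin{equation}
\label{eq:swap}
\langle\Psi\otimes\Psi,U_{\tau_k}(\Psi\otimes\Psi)\rangle=\Vert\gamma^{(k)}\Vert_\HS^2.
\end{equation}
To check it, take a Schmidt decomposition $\Psi=\sum_i\sqrt{\lambda_i}\,\varphi_i\otimes\chi_i$. Here $(\varphi_i)$ and $(\chi_i)$ are orthonormal in $\mfH^{\otimes k}$ and $\mfH^{\otimes(N-k)}$, with $\mfH^{\otimes0}=\C$, and the $\lambda_i$ are the nonzero eigenvalues of $\gamma^{(k)}$. In
\begin{equation*}
U_{\tau_k}(\Psi\otimes\Psi)=\sum_{i,j}\sqrt{\lambda_i\lambda_j}\,\varphi_j\otimes\chi_i\otimes\varphi_i\otimes\chi_j,
\end{equation*}
the terms with $i\neq j$ are orthogonal to $\Psi\otimes\Psi$, and those with $i=j$ contribute $\sum_i\lambda_i^2$ to the inner product.

\section{Doubling of the state and main estimate}

\subsection{Rewriting of the Hilbert--Schmidt norms as an overlap}

We consider $2N$ particles, each with an auxiliary spin in $\C^2$. Their Hilbert space is
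\begin{equation*}
(\mfH\otimes\C^2)^{\otimes2N}\cong\mfH^{\otimes2N}\otimes(\C^2)^{\otimes2N},
\end{equation*}
and a permutation of the particles acts on both factors on the right simultaneously. For $\theta\in\R$, set
\begin{equation*}
v_\theta\coloneqq(\cos\theta,\sin\theta),\qquad
w_\theta\coloneqq(-\sin\theta,\cos\theta),\qquad
\Phi_\theta\coloneqq(\Psi\otimes\Psi)\otimes\big(v_\theta^{\otimes N}\otimes w_\theta^{\otimes N}\big).
\end{equation*}
In words, the first $N$ particles are in the state $\Psi$ and have spin $v_\theta$, while the last $N$ are in the state $\Psi$ and have the orthogonal spin $w_\theta$. The purpose of the spin is to cancel the signs in \eqref{eq:antisymmetriser}.

\begin{lemma}
\label{lemma:overlap}
For every normalised $\Psi\in\mfH^{\wedge N}$ and every $\theta\in\R$,
\begin{equation}
\label{eq:overlap}
\binom{2N}{N}\langle\Phi_0,P\Phi_\theta\rangle=\sum_{k=0}^N(\sin\theta)^{2k}(\cos\theta)^{2(N-k)}\Vert\Gamma^{(k)}\Vert_\HS^2.
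\end{equation}
\end{lemma}

\begin{proof}
Let $I=\{1,\dots,N\}$, and let $G$ be the group of all $\pi\in\cS_{2N}$ with $\pi(I)=I$. Since $\Psi$ is antisymmetric,
\begin{equation}
\label{eq:block_antisymmetry}
U_\pi\Phi_\theta=\sgn(\pi)\Phi_\theta\qquad\text{for all }\pi\in G\text{ and }\theta\in\R.
\end{equation}

Say that $\sigma\in\cS_{2N}$ has \emph{type} $k$ if exactly $k$ elements of $\sigma(I)$ lie outside $I$. There are $\binom Nk^2(N!)^2$ permutations of type $k$, because the set $\sigma(I)$ can be chosen in $\binom Nk^2$ ways and each choice is realised by $(N!)^2$ permutations. If $\sigma$ has type $k$, then some $\pi\in G$ maps the set $\tau_k(I)$ onto $\sigma(I)$. Thus $\pi'\coloneqq(\pi\tau_k)^{-1}\sigma$ belongs to $G$ and $\sigma=\pi\tau_k\pi'$, so that \eqref{eq:block_antisymmetry} gives
\begin{equation*}
\sgn(\sigma)\langle\Phi_0,U_\sigma\Phi_\theta\rangle=(-1)^k\langle\Phi_0,U_{\tau_k}\Phi_\theta\rangle.
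\end{equation*}
Summing over $\sigma$ and dividing by $(N!)^2$, we obtain
\begin{equation}
\label{eq:types}
\binom{2N}{N}\langle\Phi_0,P\Phi_\theta\rangle=\sum_{k=0}^N(-1)^k\binom Nk^2\langle\Phi_0,U_{\tau_k}\Phi_\theta\rangle.
\end{equation}
The inner product on the right is the product of \eqref{eq:swap} and the spin factor
\begin{equation*}
\langle v_0,w_\theta\rangle^k\langle v_0,v_\theta\rangle^{N-k}\langle w_0,v_\theta\rangle^k\langle w_0,w_\theta\rangle^{N-k}=(-1)^k(\sin\theta)^{2k}(\cos\theta)^{2(N-k)}.
\end{equation*}
This sign cancels the one in \eqref{eq:types}, and \eqref{eq:overlap} follows from $\Gamma^{(k)}=\binom Nk\gamma^{(k)}$.
\end{proof}

\subsection{Main estimate}

\begin{proposition}
\label{prop:generating}
The inequality \eqref{eq:generating} holds for every normalised $\Psi\in\mfH^{\wedge N}$.
\end{proposition}

\begin{proof}
At $\theta=0$, Lemma~\ref{lemma:overlap} reads $\binom{2N}{N}\Vert P\Phi_0\Vert^2=1$. Rotating all $2N$ spins by the angle $\theta$ is a unitary operator which commutes with $P$ and maps $\Phi_0$ to $\Phi_\theta$. Hence $\Vert P\Phi_\theta\Vert=\Vert P\Phi_0\Vert$. By Lemma~\ref{lemma:overlap} and the Cauchy--Schwarz inequality,
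\begin{equation*}
\sum_{k=0}^N(\sin\theta)^{2k}(\cos\theta)^{2(N-k)}\Vert\Gamma^{(k)}\Vert_\HS^2=\binom{2N}{N}\langle P\Phi_0,P\Phi_\theta\rangle\leq1.
\end{equation*}
Now take $\theta=\arctan\sqrt z$ and multiply by $(\cos\theta)^{-2N}=(1+z)^N$.
\end{proof}

\section{Conclusion of the proof of Theorem~\ref{th:main}}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Every term in \eqref{eq:generating} is nonnegative, so $\Vert\Gamma^{(k)}\Vert_\HS^2\leq z^{-k}(1+z)^N$ for all $z>0$. The choice $z=k/N$ gives
\begin{equation*}
\Vert\Gamma^{(k)}\Vert_\HS^2\leq\left(\frac Nk\right)^k\left(1+\frac kN\right)^N\leq\left(\frac{eN}{k}\right)^k,
\end{equation*}
which is \eqref{eq:main}.

For the additional bound \eqref{eq:main_binomial} we may assume $k<N$, since $\Vert\Gamma^{(N)}\Vert_\HS=1$. With $a_n\coloneqq n!\,(e/n)^n$, the choice $z=k/(N-k)$ gives
\begin{equation*}
\Vert\Gamma^{(k)}\Vert_\HS^2\leq\frac{N^N}{k^k(N-k)^{N-k}}=\frac{a_ka_{N-k}}{a_N}\binom Nk.
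\end{equation*}
We have $a_{N-k}\leq a_N$ because $a_{n+1}/a_n=e(1+1/n)^{-n}\geq1$, and $a_k\leq e\sqrt k$ by Stirling's inequality $k!\leq e\sqrt k\,(k/e)^k$. This proves \eqref{eq:main_binomial}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bell}
J.~S. Bell, ``On a conjecture of C.~N. Yang,'' \emph{Phys. Lett.}, vol.~2, p.~116, 1962.

\bibitem{Braccia}
P.~Braccia, N.~L. Diaz, M.~Larocca, M.~Cerezo, and D.~Garc\'ia-Mart\'in, ``The commutant of fermionic Gaussian unitaries,'' arXiv:2603.19210, 2026.

\bibitem{CLR}
E.~A. Carlen, E.~H. Lieb, and R.~Reuvers, ``Entropy and entanglement bounds for reduced density matrices of fermionic states,'' \emph{Commun. Math. Phys.}, vol.~344, pp.~655--671, 2016.

\bibitem{Christiansen}
M.~R. Christiansen, ``Hilbert--Schmidt estimates for fermionic 2-body operators,'' \emph{Commun. Math. Phys.}, vol.~405, art.~18, 2024.

\bibitem{LeoneBittel}
L.~Leone and L.~Bittel, ``Fermionic entropy: an efficiently measurable strong monotone for non-Gaussianity,'' arXiv:2607.29670, 2026.

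\bibitem{LyuBu}
X.~Lyu and K.~Bu, ``Fermionic Gaussian testing and non-Gaussian measures via convolution,'' arXiv:2409.08180, 2024.

\bibitem{Reuvers}
R.~Reuvers, ``An algorithm to explore entanglement in small systems,'' \emph{Proc. R. Soc. A}, vol.~474, art.~20180023, 2018.

\bibitem{Sasaki}
F.~Sasaki, ``Eigenvalues of fermion density matrices,'' \emph{Phys. Rev.}, vol.~138, pp.~B1338--B1342, 1965.

\bibitem{Visconti}
F.~L.~A. Visconti, ``Hilbert--Schmidt norm estimates for fermionic reduced density matrices,'' arXiv:2504.03488, 2025.

\bibitem{Joint}
``What joint measurements buy in testing and estimating invariants of fermionic Gaussian states,'' arXiv:2612.19191, 2026.

\bibitem{Yang62}
C.~N. Yang, ``Concept of off-diagonal long-range order and the quantum phases of liquid He and of superconductors,'' \emph{Rev. Mod. Phys.}, vol.~34, pp.~694--704, 1962.

\bibitem{Yang63}
C.~N. Yang, ``Some properties of the reduced density matrix,'' \emph{J. Math. Phys.}, vol.~4, pp.~418--419, 1963.

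\end{thebibliography}

\end{document}
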